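\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rng}{rng}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\eqd}{=_{\mathcal{D}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Representing relatively exchangeable structures]{A direct proof of the representation theorems for relatively exchangeable structures}
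\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crane and Towsner proved two Aldous--Hoover-type theorems for random structures that are exchangeable relative to an ultrahomogeneous structure $\fM$. One assumes $n$-disjoint amalgamation for all $n$, and the other only disjoint amalgamation. We deduce both, with their refinements for dissociated structures, from one conditional independence lemma. The proof rests on martingale convergence. It does not use the Aldous--Hoover theorem, the equivalence theorem for Aldous--Hoover representations, or the Ackerman--Freer--Patel theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relational structures}

In this paper a \emph{signature} $\cL$ is a countable set of relation symbols, each of positive arity. An \emph{atom} over a countable set $A$ is a pair $(R,\vec x)$, where $R\in\cL$ and $\vec x$ is a tuple from $A$ whose length is the arity of $R$. An \emph{$\cL$-structure} $\fM$ on $A$ gives each atom $\alpha$ a value $\fM(\alpha)\in\{0,1\}$, and $\vec x\in R^{\fM}$ means that $(R,\vec x)$ has value $1$. The structures on $A$ thus form a product space, which carries its Borel $\sigma$-algebra.

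An injection $\phi:A'\to A$ pulls $\fM$ back to the structure $\fM^\phi$ on $A'$ given by $\fM^\phi(R,\vec x)=\fM(R,\phi(\vec x))$. It is an \emph{embedding} $\fS\to\fM$ if $\fM^\phi=\fS$. The pullback along an inclusion is the \emph{restriction} $\fM|_{A'}$.

\subsection{Relative exchangeability}

Fix two signatures $\cL,\cL'$ and an $\cL$-structure $\fM$ on $\N=\{1,2,\ldots\}$.

\begin{definition}[\cite{CT}]
A random $\cL'$-structure $\fX$ on $\N$ is \emph{$\fM$-exchangeable} if $\fX^\phi$ and $\fX|_S$ have the same law whenever $S\subseteq\N$ is finite and $\phi:\fM|_S\to\fM$ is an embedding. A random structure is \emph{dissociated} if its restrictions to any two disjoint sets are independent.
\end{definition}

For $\cL=\emptyset$ this is ordinary exchangeability. In that case the theorem of Aldous \cite{Aldous} and Hoover \cite{Hoover} generates $\fX$ from independent uniform variables $\xi_s$, indexed by the finite sets $s\subseteq\N$. The value of an atom $(R,\vec x)$ depends only on those $\xi_s$ for which $s$ consists of entries of $\vec x$.

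\subsection{Main theorems}

Crane and Towsner \cite{CT} extended this representation to ultrahomogeneous $\fM$ in two ways. If $\fM$ has $n$-disjoint amalgamation for all $n$, the only extra input needed is the restriction of $\fM$ to the entries of $\vec x$ (Theorem \ref{thm:local} below). If $\fM$ has just disjoint amalgamation, the initial segment of $\fM$ ending at $\max\vec x$ suffices (Theorem \ref{thm:age}). We give a short, self-contained proof of both results.

The proofs in \cite{CT} replace $\fM$ by an exchangeable random copy and apply the Aldous--Hoover theorem to that copy jointly with $\fX$. The difficulty is then to condition the copy to equal $\fM$ while keeping the variables $\xi_s$ independent. This is done with the Hoover--Kallenberg theorem on equivalent representations \cite[Theorem 7.28]{Kallenberg}. The second result also needs the invariant measures of Ackerman, Freer and Patel \cite{AFP} and a theorem on product $\sigma$-algebras \cite[Theorem 4.8]{CT}.

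We leave $\fM$ fixed, so there is no conditioning step. We enlarge $\fM$ by a \emph{dense} set $W$ of auxiliary points and generate $\fX$ on the sets $W\cup s$, one finite $s\subseteq\N$ at a time. Amalgamation is needed only to find $W$.

\subsection{Connections to the literature}

Ackerman \cite{Ackerman} independently proved a version of Theorem \ref{thm:local} for countable signatures. His proof also passes to an exchangeable structure and applies the Aldous--Hoover--Kallenberg theorem. Crane and Towsner \cite{CT2} later extended the theorem to certain structures with definable equivalence relations. Some of its consequences have been recovered and generalized by other methods, by Jahel and Tsankov \cite{JT} for unary $\cL'$ and by Braunfeld, Jahel and Marimon \cite{BJM} in cases where $\fX$ must be fully exchangeable.

We borrow three ideas. The first is the classical probabilistic proof of the Aldous--Hoover theorem, which sets aside infinitely many indices, obtains conditional independence by comparing $L^2$ norms, and then samples from conditional laws; see \cite{Aldous}, \cite[Lemma 1.3 and Chapter 7]{Kallenberg} and especially Austin \cite[Section 3]{Austin}. Jung, Lee, Staton and Yang \cite{JLSY} give a proof in this tradition for arrays governed by a directed acyclic graph. The second is the construction of a random structure by choosing amalgams of increasing size. It comes from Brooke-Taylor and Testa \cite{BT} and is used in \cite[Lemma 4.2]{CT}. The third is the use of greedy embeddings in Section \ref{sec:proof-age}, which follows \cite{CT}.

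What we add is that density lets the classical argument run over a fixed reference structure, with one sampling rule for all such structures, and that random amalgams can attach a dense set to the given $\fM$ by a local rule.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and use $\eqd$ for equality in law. The set of entries of $\vec x$ is $\rng\vec x$, and $\vec y\subseteq\vec x$ means that $\vec y$ is a subsequence of $\vec x$. The letters $s,t$ denote finite, possibly empty, subsets of $\N$. A \emph{uniform variable} is uniform on $[0,1]$. To \emph{split} one is to turn it into finitely or countably many independent uniform variables by a fixed partition of its binary digits.

\subsection{Outline}

Section \ref{sec:background} recalls the amalgamation properties and transfers the law of $\fX$ to other reference structures. Section \ref{sec:summary} states the two theorems and Section \ref{sec:proofs} proves them.

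\section{Amalgamation and Induced Laws}\label{sec:background}

\subsection{Amalgamation}

Let $K$ be the class of finite structures that embed in $\fM$, including the empty one. As in \cite{CT}, $\age(\fM)$ consists of the members of $K$ whose universe is $[n]$ for some $n$. It is countable because $\fM$ is.

\begin{definition}
The structure $\fM$ is \emph{ultrahomogeneous} if each isomorphism between two of its finite substructures extends to an automorphism.

It has the \emph{disjoint amalgamation property} (DAP) if any two members of $K$ that agree on the intersection of their universes are restrictions of one member of $K$.

It has \emph{$n$-DAP} if any $n$ members of $K$ that have universes $[n]\setminus\{i\}$, $i\in[n]$, and agree on their pairwise intersections are restrictions of one member of $K$ with universe $[n]$. Such a member is called an \emph{amalgam}.
\end{definition}

\subsection{Induced laws}

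Let $\fX$ be $\fM$-exchangeable. Call a countable $\cL$-structure $\fZ$ a \emph{$K$-structure} if all its finite substructures lie in $K$. For a finite subset $B$ of its universe, choose an embedding $\phi:\fZ|_B\to\fM$. By $\fM$-exchangeability, the law of $\fX^\phi$ does not depend on the choice. These laws are therefore consistent as $B$ varies, and Kolmogorov's extension theorem joins them into a law $P_{\fZ}$ on the $\cL'$-structures with the same universe as $\fZ$.

The law of $\fX$ is $P_{\fM}$. By restricting to finite sets, we see that for every injection $\pi$ into the universe of $\fZ$,
\begin{equation}\label{eq:pullback}
\fY\sim P_{\fZ}\quad\Longrightarrow\quad\fY^\pi\sim P_{\fZ^\pi}.
\end{equation}
In the same way, if $\fX$ is dissociated then so is every $P_{\fZ}$.

We shall also use L\'evy's martingale convergence theorem: if $\sigma$-algebras $\cF_n$ increase and generate $\cF$, then $\Prob(E\mid\cF_n)\to\Prob(E\mid\cF)$ almost surely and in $L^2$, for every event $E$.

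\section{Summary of Results}\label{sec:summary}

For each $s$ let $\xi_s$ be a uniform variable and $\prec_s$ a uniformly random linear ordering of $s$, all independent. For a tuple $\vec y$, put $i\prec_{\vec y}j$ when $y_i\prec_{\rng\vec y}y_j$.

\subsection{The Local Representation}

\begin{theorem}[{\cite[Theorem 3.2 and Lemma 3.3]{CT}}]\label{thm:local}
Suppose $\fM$ has $n$-DAP for all $n\geq1$ and $\fX$ is $\fM$-exchangeable. There are Borel functions $f_R$, $R\in\cL'$, such that $\fX\eqd\fX^*$, where
\begin{equation}\label{eq:local}
\vec x\in R^{\fX^*}\quad\Longleftrightarrow\quad
f_R\bigl(\fM|_{\rng\vec x},(\xi_s)_{s\subseteq\rng\vec x},(\prec_{\vec y})_{\vec y\subseteq\vec x}\bigr)=1.
\end{equation}
If $\fX$ is dissociated, the $f_R$ can be chosen not to depend on $\xi_\emptyset$.
\end{theorem}

The arguments in \eqref{eq:local} are indexed by positions in $\vec x$. Thus $f_R$ sees which entries of $\vec x$ coincide and which relations of $\fM$ they satisfy, but it does not see the integers themselves. The statement in \cite{CT} also assumes that $\fM$ is ultrahomogeneous and that the signatures are finite. Our proof does not use these assumptions.

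\subsection{The Age Indexed Representation}

\begin{theorem}[{\cite[Theorems 3.15 and 4.9]{CT}}]\label{thm:age}
Suppose $\fM$ is ultrahomogeneous with DAP and $\fX$ is $\fM$-exchangeable. There are Borel functions $f_R$, $R\in\cL'$, such that for every $\fS\in\age(\fM)$ the structure $\fX^{*,\fS}$ on the universe of $\fS$ given by
\begin{equation}\label{eq:age}
\vec x\in R^{\fX^{*,\fS}}\quad\Longleftrightarrow\quad
f_R\bigl(\fS|_{[\max\vec x]},\vec x,(\xi_s)_{s\subseteq\rng\vec x},(\prec_{\vec y})_{\vec y\subseteq\vec x}\bigr)=1
\end{equation}
has law $P_{\fS}$. If $\fX$ is dissociated, the $f_R$ can be chosen not to depend on $\xi_\emptyset$.
\end{theorem}

By \eqref{eq:pullback}, $(\fX^{*,\fT})^\phi\eqd\fX^{*,\fS}$ for every embedding $\phi:\fS\to\fT$, so the $f_R$ are \emph{age compatible} in the sense of \cite{CT}. Taking $\fS=\fM|_{[n]}$ for all $n$ shows that \eqref{eq:age}, with $\fM$ in place of $\fS$, generates a structure with the law of $\fX$. The location of $\vec x$ in the initial segment is an implicit argument of $f_R$ in \cite{CT}; we have displayed it.

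\begin{remark}
The substance of Theorem \ref{thm:age} is in the dissociated case, since otherwise a whole structure can be coded into $\xi_\emptyset$. The statements in \cite{CT} do not mention the omission of $\xi_\emptyset$, but the functions constructed in the proof of Theorem 4.9 there do omit it, so we include this in the theorem.
\end{remark}

\begin{remark}
Both theorems contain the versions for Borel-valued structures noted in \cite{CT}. A standard Borel space is isomorphic to a Borel subset of $\{0,1\}^{\N}$, so an array with values in it is a countable family of relations.
\end{remark}

\section{Relative Exchangeability over a Dense Set}\label{sec:proofs}

\subsection{Structure of proofs}

Fix an $\fM$-exchangeable $\fX$, and let $W=\Z\setminus\N$. For any structure $\fY$ on $\Z$, write
\[
\fY_s=\fY|_{W\cup s},\qquad \fY_{<s}=(\fY_t)_{t\subsetneq s}.
\]
In particular $\fY_\emptyset=\fY|_W$, and $\fY_{<\emptyset}$ is the empty family.

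\begin{definition}
Let $B$ be a finite set of points of a structure $\fZ$, and let $v\notin B$ be another point. A \emph{copy of $v$ over $B$} is a point $a\notin B$ such that fixing $B$ pointwise and sending $v$ to $a$ embeds $\fZ|_{B\cup\{v\}}$ in $\fZ$. A set is \emph{dense} in $\fZ$ if it contains a copy of $v$ over $B$ for all such $B$ and $v$. A $K$-structure on $\Z$ is \emph{admissible} if $W$ is dense in it.
\end{definition}

In Section \ref{sec:sampling} we show that for admissible $\fZ$, a structure $\fY\sim P_{\fZ}$ can be sampled recursively, with the step that produces $\fY_s$ consulting only $\fZ_s$. Each theorem then comes from a choice of $\fZ$. For Theorem \ref{thm:local} it is a random extension of $\fM$, built recursively so that the step producing $\fZ_s$ consults only $\fM|_s$. For Theorem \ref{thm:age} it is a fixed copy of $\fM$.

We call a rule acting on data attached to $s$ \emph{equivariant} if it commutes with relabeling by bijections $s\to s'$, the points of $W$ being left fixed.

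\subsection{Sampling over a Dense Set}\label{sec:sampling}

\begin{lemma}\label{lem:ci}
Let $\fZ$ be admissible and $\fY\sim P_{\fZ}$. For every $s$, the structure $\fY_s$ is conditionally independent of $(\fY_t)_{t\not\supseteq s}$ given $\fY_{<s}$.
\end{lemma}

\begin{proof}
For $V\subseteq\Z\setminus s$, let $\cF(V)$ be the $\sigma$-algebra generated by the restrictions $\fY|_{V\cup t}$ with $t\subsetneq s$. Then $\cF(W)=\sigma(\fY_{<s})$, and every $\fY_t$ with $t\not\supseteq s$ is $\cF(\Z\setminus s)$-measurable. So it suffices to prove
\begin{equation}\label{eq:ci}
\Prob(E\mid\cF(\Z\setminus s))=\Prob(E\mid\cF(W))
\end{equation}
for all $E\in\sigma(\fY_s)$. By the monotone class theorem, we may assume that $E$ is determined by $\fY|_{W_0\cup s}$ for some finite $W_0\subseteq W$. Put
\[
e(V)=\|\Prob(E\mid\cF(V))\|_{L^2},
\]
which is nondecreasing in $V$.

Let $V$ be finite with $W_0\subseteq V\subseteq\Z\setminus s$. Starting from the set $V\cup s$, replace the points of $V\setminus W$ one at a time, each by a copy in $W$ over all the other current points. This gives an embedding $\pi:\fZ|_{V\cup s}\to\fZ$ that fixes $W_0\cup s$ pointwise and maps $V$ into $W$. By \eqref{eq:pullback}, $\fY^\pi\eqd\fY|_{V\cup s}$. Substituting $\fY^\pi$ for $\fY|_{V\cup s}$ leaves $E$ unchanged and turns $\cF(V)$ into $\cF(\pi(V))$. Hence
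\[
e(V)=e(\pi(V))\leq e(W).
\]
Letting $V$ increase to $\Z\setminus s$, L\'evy's theorem gives $e(\Z\setminus s)\leq e(W)$. The right side of \eqref{eq:ci} is thus an orthogonal projection of the left side with no smaller norm, so the two are equal.
\end{proof}

\begin{prop}\label{prop:sample}
There is an equivariant Borel rule $G$ with the following property. Let $\fZ$ be admissible, let $(\prec_s)$ be any fixed orderings, and let $(\zeta_s)$ be independent uniform variables. Then the recursion
\begin{equation}\label{eq:G}
\fY^*_s=G(\fZ_s,\fY^*_{<s},\zeta_s,\prec_s)
\end{equation}
defines a structure $\fY^*$ on $\Z$ with law $P_{\fZ}$.
\end{prop}

\begin{proof}
Let $\fY\sim P_{\fZ}$. We construct $G$ so that it samples from the conditional law of $\fY_s$ given $\fY_{<s}$. By \eqref{eq:pullback}, $\fY_s\sim P_{\fZ_s}$, and this remains true after relabeling $s$. So we define $G$ for $s=[m]$ with its usual order, and transport the definition to any other $(s,\prec_s)$ along the order-preserving bijection. This makes $G$ equivariant.

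Call an atom over $W\cup s$ \emph{old} if it is an atom over $W\cup t$ for some $t\subsetneq s$. Fix finite sets $A_n$ increasing to the set of old atoms, and list the remaining atoms, if any, as $\alpha_1,\alpha_2,\ldots$. Split $\zeta_s$ into $\zeta_s^1,\zeta_s^2,\ldots$. The rule $G$ keeps the given values $y(\alpha)$ of the old atoms and, for $j=1,2,\ldots$ in turn, sets $y(\alpha_j)=1$ exactly when
\[
\zeta_s^j<\limsup_{n\to\infty}
P_{\fZ_s}\bigl(\fY_s(\alpha_j)=1\bigm|\fY_s=y\text{ on }A_n\cup\{\alpha_1,\ldots,\alpha_{j-1}\}\bigr).
\]
A probability conditioned on a null event is read as $0$. Each term depends only on finitely many values of $y$ and on a finite substructure of $\fZ_s$, so $G$ is Borel. By L\'evy's theorem, the right side evaluated at $y=\fY_s$ is almost surely the conditional probability that $\fY_s(\alpha_j)=1$, given $\fY_{<s}$ and the values at $\alpha_1,\ldots,\alpha_{j-1}$. By induction on $j$, the rule samples from the required conditional law.

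Now list the finite subsets of $\N$ so that each comes after its proper subsets, for instance by increasing $\sum_{i\in s}2^i$. No set listed before $s$ contains $s$. By Lemma \ref{lem:ci}, the conditional law of $\fY_s$ given all earlier $\fY_t$ is therefore its conditional law given $\fY_{<s}$. Since $\zeta_s$ is independent of the earlier steps, \eqref{eq:G} draws $\fY^*_s$ from this same conditional law. Induction along the list gives $\fY^*\eqd\fY$.
\end{proof}

\subsection{Attaching a Dense Set}

\begin{lemma}\label{lem:extend}
Suppose $\fM$ has $n$-DAP for all $n\geq1$. There is an equivariant Borel rule $H$ with the following property. For any fixed orderings $(\prec_s)$ and independent uniform variables $(\eta_s)$, the recursion
\begin{equation}\label{eq:H}
\fZ_s=H(\fM|_s,\fZ_{<s},\eta_s,\prec_s)
\end{equation}
defines a $K$-structure $\fZ$ on $\Z$ that extends $\fM$ and is almost surely admissible.
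\end{lemma}

\begin{proof}
Give the members of the countable set $\age(\fM)$ positive weights summing to $1$. Split each $\eta_s$ into variables $\eta_{s,w}$ indexed by the nonempty finite sets $w\subseteq W$.

We define $\fZ|_u\in K$ for finite $u\subseteq\Z$ by induction on $|u|$. If $u\subseteq\N$, take $\fM|_u$. Otherwise write $u=s\cup w$ with $\emptyset\neq w\subseteq W$. Identify $u$ with $[|u|]$ by listing $s$ in the order $\prec_s$ and then $w$ in its usual order. The structures already chosen on the proper subsets of $u$ lie in $K$ and agree on overlaps, so they have an amalgam by $|u|$-DAP. Use $\eta_{s,w}$ to select one of the amalgams, with probabilities proportional to their weights, by a fixed subdivision of $[0,1]$ for each set of amalgams. The steps with a given $s$ make up an equivariant Borel rule of the form \eqref{eq:H}.

To prove density, fix a finite $B\subseteq\Z$, a point $v\notin B$, and $\fC\in K$ with universe $B\cup\{v\}$. Condition on the variables $\eta_{s,w}$ with $s\cup w\subseteq B$. They determine $\fZ|_B$; suppose that it equals $\fC|_B$. For $a\in W\setminus B$, let $E_a$ be the event that fixing $B$ and sending $v$ to $a$ embeds $\fC$ in $\fZ$. This event is decided by the selections at the $2^{|B|}$ sets $u$ with $a\in u\subseteq B\cup\{a\}$. Different points $a$ use disjoint families of variables, so the $E_a$ are conditionally independent.

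Let $\varepsilon>0$ be the least weight among the finitely many members of $\age(\fM)$ that embed in $\fC$. If the structures on the proper subsets of such a set $u$ agree with $\fC$, with $a$ in the role of $v$, then the corresponding substructure of $\fC$ is one of the amalgams at $u$. It is selected with probability at least $\varepsilon$. Hence each $E_a$ has conditional probability at least $\varepsilon^{2^{|B|}}$, and almost surely some $E_a$ occurs.

There are only countably many triples $(B,v,\fC)$. So almost surely this holds for all triples with $\fC|_B=\fZ|_B$, and in particular for those with $\fC=\fZ|_{B\cup\{v\}}$. Thus $W$ is dense.
\end{proof}

\begin{example}
If $\fM$ is the random graph, we can simply toss a fair coin for each pair that meets $W$. Density forces any two vertices of $\N$ to have different neighborhoods in $W$, so the neighborhood of $x$ cannot be read from the isomorphism type of $\fM|_{\{x\}}$. The construction stores it in $\eta_{\{x\}}$.
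\end{example}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{proof}
Split each $\xi_s$ into $\eta_s$ and $\zeta_s$. Build $\fZ$ by \eqref{eq:H}, build $\fY^*$ by \eqref{eq:G}, and put $\fX^*=\fY^*|_{\N}$. Given all the $\eta_s$ and $\prec_s$, the structure $\fZ$ is fixed and almost surely admissible, so $\fY^*$ has conditional law $P_{\fZ}$ by Proposition \ref{prop:sample}. Since $\fZ|_{\N}=\fM$, the conditional law of $\fX^*$ is $P_{\fM}$. Hence $\fX^*\eqd\fX$.

By induction on $|s|$, the pair $(\fZ_s,\fY^*_s)$ is an equivariant Borel function of $\fM|_s$ and $(\xi_t,\prec_t)_{t\subseteq s}$. The same is then true of $\fX^*|_s$. This gives \eqref{eq:local}: the function $f_R$ numbers the distinct entries of $\vec x$ as $1,\ldots,m$ in order of first occurrence, applies the rule for $[m]$, and returns the value of the atom corresponding to $(R,\vec x)$.

Suppose that $\fX$ is dissociated. Given $\fZ$, the structure $\fX^*$ is independent of $\fY^*_\emptyset=\fY^*|_W$, and its law $P_{\fM}$ does not depend on $\fZ$. So $\fX^*$ is independent of $T=(\fZ_\emptyset,\fY^*_\emptyset)$. Now $T$ is a function of $\xi_\emptyset$, and the steps of \eqref{eq:G} and \eqref{eq:H} with $s\neq\emptyset$ use $\xi_\emptyset$ only through $T$. Therefore, almost surely,
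\[
\Prob(\fX^*\in C\mid\xi_\emptyset)=\Prob(\fX^*\in C\mid T)=\Prob(\fX^*\in C)
\]
for each of the countably many sets $C$ determined by finitely many atoms. By Fubini's theorem, replacing $\xi_\emptyset$ by almost any constant leaves the law of $\fX^*$ unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm:age}}\label{sec:proof-age}

\begin{proof}
In $\fM$, every point $v$ outside a finite set $B$ has infinitely many copies over $B$. Indeed, DAP lets us amalgamate any finite number of copies of $\fM|_{B\cup\{v\}}$ disjointly over $B$, and by ultrahomogeneity the result embeds in $\fM$ by a map fixing $B$. So if we color the points of $\fM$ by fair coin tosses, almost surely both color classes are infinite and dense. Fix such a coloring and rename the classes $W$ and $\N$. We obtain a nonrandom admissible $\fZ\cong\fM$ in which $\N$ is also dense.

For $\fS\in\age(\fM)$, define an embedding $\rho_{\fS}:\fS\to\fZ|_{\N}$ by letting $\rho_{\fS}(i)$ be the least element of $\N$ that extends the embedding from $[i-1]$ to $[i]$. Ultrahomogeneity provides such an element in $\Z$, and density then provides one in $\N$. Note that $\rho_{\fS}(i)$ depends only on $\fS|_{[i]}$.

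Build $\fY^*\sim P_{\fZ}$ by \eqref{eq:G} with $\zeta_s=\xi_s$. As $\fZ$ is fixed, unwinding the recursion gives, for each atom $(R,\vec z)$ over $\N$, a Borel function $g_{R,\vec z}$ with
\[
\fY^*(R,\vec z)=g_{R,\vec z}\bigl((\xi_s)_{s\subseteq\rng\vec z},(\prec_{\vec y})_{\vec y\subseteq\vec z}\bigr).
\]
Define
\[
f_R(\fS|_{[\max\vec x]},\vec x,\,\cdot\,)=g_{R,\rho_{\fS}(\vec x)}(\,\cdot\,).
\]
Since $\rho_{\fS}$ is injective, pulling the variables $\xi_s$ and $\prec_s$ back along it preserves their joint law. So $\fX^{*,\fS}\eqd(\fY^*)^{\rho_{\fS}}$, which has law $P_{\fS}$ by \eqref{eq:pullback}.

If $\fX$ is dissociated, then $\fY^*|_{\N}$ is independent of $\fY^*_\emptyset$ and uses $\xi_\emptyset$ only through $\fY^*_\emptyset$. As in the preceding proof, we can replace $\xi_\emptyset$ by one constant in all the $g_{R,\vec z}$ without changing the law of $\fY^*|_{\N}$. We then define the $f_R$ from these functions as above.
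\end{proof}

\section{Concluding remarks}

\subsection{The classical case}

When $\cL=\emptyset$, the bare set $\Z$ is admissible and Section \ref{sec:sampling} is the classical proof of the Aldous--Hoover theorem. Theorem \ref{thm:local} requires two additions to that proof: the use of density to find $\pi$ in Lemma \ref{lem:ci}, and Lemma \ref{lem:extend}.

\subsection{Weaker amalgamation}

Proposition \ref{prop:sample} assumes no amalgamation beyond the existence of an admissible structure. The two theorems differ only in how much of $\fM$ must be known to describe how $s$ is attached to $W$. For example, if $\fM$ is an equivalence relation with infinitely many infinite classes, then a dense set meets every class. So $\fZ_{\{x\}}$ must specify the class of $x$, and equivalent points cannot be attached independently. This is consistent with the appearance of variables indexed by equivalence classes in \cite{CT2}, whose results we have not attempted to reprove.

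\end{document}
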